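\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{$BV$-Estimates for the JKO Scheme of Nonlinear Diffusion\\ and Congested Motion with a Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

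\begin{abstract}
We prove bounds on the total variation, uniform in the time step, for the Jordan--Kinderlehrer--Otto scheme associated with the energy $\int f(\rho)+\int V\rho$. Here $f$ is any superlinear convex function, so that the porous medium equation and the hard congestion model of crowd motion are included. Such bounds were known without potential and for linear diffusion. In $\R^d$ we obtain a one-step estimate which does not depend on $f$ and has the optimal growth factor. In a smooth bounded domain, not necessarily convex, we obtain an estimate up to the boundary, provided the initial pressure is bounded and the drift keeps one orientation on each boundary component. For crowd motion in $\R^d$ with $BV$ data, it follows that the scheme converges in $L^1$ at the rate $\sqrt\tau$.

\medskip
\noindent\textbf{MSC2020}: 49Q22, 35K65, 35B45, 65M15
\end{abstract}

\section{Introduction and main results}

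\subsection{Introduction}

Let $\Omega$ be either $\R^d$ or a bounded open set with smooth boundary and outer normal $n$. We consider the equation
\begin{equation}\label{pde}
\partial_t\rho-\dv\big(\rho\,\nabla(p+V)\big)=0,\qquad p\in\partial f(\rho),
\end{equation}
with no flux through $\partial\Omega$. The main examples are
\[
f_m(s)=\frac{s^m}{m-1}\quad(1<m<\infty),\qquad
f_\infty(s)=\begin{cases}0&\text{if }0\le s\le1,\\+\infty&\text{if }s>1.\end{cases}
\]
The first gives the porous medium equation with drift. The second gives the model of congested crowd motion of \cite{MRS}, which is a Hele-Shaw flow with drift (cf. \cite{AKY}).

Let $\PP(\Omega)$ be the set of probability densities on $\Omega$ with finite second moment, and let $W_2$ be the quadratic Wasserstein distance. Equation \eqref{pde} is the gradient flow of
\[
\E(\rho)=\int_\Omega f(\rho)\,dx+\int_\Omega V\rho\,dx .
\]
Its implicit time discretization is the JKO scheme \cite{JKO}:
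\begin{equation}\label{jko}
\rho_{k+1}=J_\tau(\rho_k),\qquad J_\tau(g):=\argmin_{\rho\in\PP(\Omega)}\Big\{\E(\rho)+\frac1{2\tau}W_2^2(\rho,g)\Big\}.
\end{equation}
For $f=f_\infty$ the density jumps across the boundary of the saturated zone. The natural measure of regularity for the whole family is therefore the total variation $|D\rho|=|D\rho|(\Omega)$.

The problem studied here is whether $|D\rho_k|$ stays bounded for $k\tau\le T$ as $\tau\to0$. There are $T/\tau$ steps, so the loss allowed at each step is of order $\tau$. To our knowledge, the problem has remained open whenever a nonlinear pressure and a general potential are both present. We solve it in $\R^d$, and in bounded domains under an orientation condition on the drift at the boundary.

\subsection{Historical notes}

For $V=0$ and $\Omega$ convex, De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV} proved that $|DJ_\tau(g)|\le|Dg|$ for every convex $f$. Their tool is now called the five gradients inequality. It was extended to non-quadratic costs by Caillet \cite{Ca} (see \cite{CS} for the resulting $BV$ bounds) and to manifolds by Di Marino, Murro and Radici \cite{DMR}. The inequality controls the component of $\nabla\rho$ along the optimal displacement. When $V=0$ this is all of $\nabla\rho$. In general the displacement is $\tau\nabla(p+V)$, which is not parallel to $\nabla\rho$.

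For linear diffusion, Di Marino and Santambrogio \cite{DS} treated potentials by estimating $\int H(\nabla\log\rho+\nabla V)\rho$ in convex domains; see \cite{FS} for Lipschitz bounds. This relies on the pressure being logarithmic. Jacobs, Kim and Tong \cite{JKT} proved that $J_\tau$ is an $L^1$-contraction for very general energies. They deduced $L^1$-equicontinuity of the iterates, and observed that a $BV$ bound follows when the energy is translation invariant. A potential destroys this invariance.

For the differential equation itself, $BV$ bounds uniform in $m$ are known in $\R^d$ \cite{KPW}. In bounded domains, local bounds are proved in \cite{Ig} under a Dirichlet condition and in \cite{EIKM} under mixed conditions. They come from differentiating the equation and testing it with a regularized sign of the derivative. We also test with a regularized direction of $\nabla\rho$. For \eqref{jko}, however, the test field has to be carried along an optimal map whose derivative is not controlled.

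\subsection{Results in the whole space}

Throughout the paper, $f:[0,\infty)\to(-\infty,+\infty]$ is convex, lower semicontinuous and finite at some positive point, with $f(0)=0$ and $f(s)/s\to\infty$ as $s\to\infty$. We set $f=+\infty$ on $(-\infty,0)$. When $\Omega=\R^d$ we add the usual condition that makes $\E$ well defined:
\begin{equation}\label{flow}
f(s)\ge-Cs^\alpha\quad\text{for some }\tfrac d{d+2}<\alpha<1 .
\end{equation}
We write $\|\cdot\|$ for the operator norm of a matrix and $|\cdot|$ for its Frobenius norm.

\begin{theorem}\label{twhole}
Let $\Omega=\R^d$, and let $V\in C^3(\R^d)$ satisfy
\begin{equation}\label{hypV}
\|D^2V\|\le K,\qquad D^2V\le\Lambda I,\qquad\|D^2V(x)-D^2V(y)\|\le L|x-y| .
\end{equation}
If $\tau K\le1/2$ and $g\in\PP(\R^d)\cap BV(\R^d)$, then $J_\tau(g)$ exists, is unique, and
\begin{equation}\label{onestep}
|DJ_\tau(g)|\le(1+\tau\Lambda)\,|Dg|+30\,dL\,\tau .
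\end{equation}
In particular, the iterates \eqref{jko} satisfy
\[
|D\rho_k|\le e^{\Lambda^+k\tau}\big(|D\rho_0|+30\,dL\,k\tau\big).
\]
\end{theorem}

When the iterates are characteristic functions, this is a bound on the perimeter of the congested set.

\begin{remark}
Take $f=f_\infty$ and $\|g\|_\infty$ so small that the constraint is inactive. Then
\[
J_\tau(g)(x)=g\big(x+\tau\nabla V(x)\big)\det\big(I+\tau D^2V(x)\big).
\]
For $V=\Lambda|x|^2/2$ this gives equality in \eqref{onestep}, so the factor $1+\tau\Lambda$ is optimal. For $d=1$ the same formula shows that $J_\tau(g)$ may fail to be in $BV$ if $V''$ is only bounded and continuous. Thus some control of the third derivatives is needed.
\end{remark}

\begin{corollary}\label{cinter}
Add $\frac12\iint U(x-y)\rho(x)\rho(y)\,dx\,dy$ to $\E$, where $U\in C^3(\R^d)$ is even and satisfies \eqref{hypV} with constants $K',\Lambda',L'$. If $\tau(K+K')\le1/2$, then every minimizer in \eqref{jko} satisfies \eqref{onestep} with $\Lambda+\Lambda'$ and $L+L'$ in place of $\Lambda$ and $L$.
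\end{corollary}

Set $\rho^\tau(t)=\rho_k$ for $(k-1)\tau<t\le k\tau$.

\begin{corollary}\label{crate}
Let $V$ be as in Theorem \ref{twhole}, and let $s\mapsto s^df(s^{-d})$ be convex and nonincreasing. Let $\rho_0\in\PP(\R^d)\cap BV(\R^d)$ have finite energy and finite slope (see the Appendix), and let $\rho(t)$ be the gradient flow starting from $\rho_0$. Then, for every $T>0$ and all small $\tau$,
\[
\sup_{0\le t\le T}\|\rho^\tau(t)-\rho(t)\|_{L^1}\le C_T\sqrt\tau .
\]
For $f=f_\infty$, this applies to every $\rho_0\in\PP(\R^d)\cap BV(\R^d)$ with $\rho_0\le1$.
\end{corollary}

\subsection{Results in a bounded domain}

Now let $\Omega$ be bounded with $C^\infty$ boundary, and let $V\in C^3(\R^d)$. Denote by $\delta$ the signed distance to $\partial\Omega$, negative in $\Omega$. We assume that there are $\tau_0>0$ and a locally constant function $\sigma:\partial\Omega\to\{-1,1\}$ such that
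\begin{equation}\label{hypB}
\sigma(x)\,\delta\big(x+\tau\nabla V(x)\big)\ge0\qquad\text{for }x\in\partial\Omega,\quad0<\tau\le\tau_0 .
\end{equation}
This holds whenever $\partial_nV$ does not vanish on $\partial\Omega$. The drift may then push the mass against some walls and away from others. It also holds when $\Omega$ is convex and $\partial_nV\ge0$, which includes tangential drifts.

Let $f^*$ be the Legendre transform of $f$. It is finite, nonnegative and nondecreasing on $\R$.

\begin{theorem}\label{tbounded}
Assume \eqref{hypB}. Let $\rho_0\in\PP(\Omega)\cap BV(\Omega)$ admit a bounded pressure, that is, a measurable $p_0$ with $p_0\in\partial f(\rho_0)$ and $|p_0|\le P$ a.e. Set
\[
N=\max\partial f^*\big(P+2+\osc_\Omega V\big).
\]
There are $\tau_1>0$ and $C$, depending only on $\Omega$, $V$, $\tau_0$ and $P$, such that for $\tau\le\tau_1$ and all $k$,
\begin{equation}\label{estbounded}
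|D\rho_k|(\Omega)\le Ce^{Ck\tau}\big(|D\rho_0|(\Omega)+N+1\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cm}
Assume \eqref{hypB}, and let $\rho_0\in\PP(\Omega)\cap BV(\Omega)$ with $\rho_0\le1$. Let $\rho_m^\tau$ be the discrete solution for $f=f_m$. For every $T>0$, the family
\[
\big\{\rho^\tau_m(t):\ 2\le m\le\infty,\ \tau\le\tau_1,\ t\le T\big\}
\]
is bounded in $BV(\Omega)\cap L^\infty(\Omega)$. Hence its weak limits, as $\tau\to0$ or $m\to\infty$ or both, belong to $BV(\Omega)$ and are strong limits in $L^q(\Omega)$ for all $q<\infty$.
\end{corollary}

\begin{remark}
Theorem \ref{tbounded} does not cover a drift whose normal component changes sign on a connected component of $\partial\Omega$. We do not know whether \eqref{estbounded} holds in that case.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sdouble} contains a five gradients inequality with two different test fields, each depending on both end points of the transport. It reduces $BV$-estimates to a pointwise matrix inequality. Section \ref{sreg} regularizes the scheme. Suitable test fields are constructed in Section \ref{swhole} for $\R^d$ and in Section \ref{sbounded} for bounded domains. The corollaries are proved in Section \ref{slimit}. The Appendix states the error estimate in $W_2$ that we use.

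\section{An inequality with doubled variables}\label{sdouble}

In this section and the next, $\Omega$ is bounded and smooth, and $\mathcal D$ is a closed ball containing $\Ob$. We call $\varphi,\psi:\R^d\to\R$ a \emph{conjugate pair} if
\[
\varphi(x)=\max_{y\in\Ob}\{x\cdot y-\psi(y)\},\qquad\psi(y)=\max_{x\in\Ob}\{x\cdot y-\varphi(x)\}.
\]
Both functions are convex, with gradients in $\mathcal D$. Their contact set is
\[
\Gamma=\{(x,y)\in\Ob\times\Ob:\ \varphi(x)+\psi(y)=x\cdot y\}.
\]
For $a,b\in C^1(\R^d\times\R^d;\R^d)$ and a symmetric positive definite matrix $A$, we set
\begin{equation}\label{defQ}
\Q[a,b](x,y,A)=\dv_yb-\dv_xa-\tr(D_ya\,A)+\tr(D_xb\,A^{-1}).
\end{equation}

\begin{proposition}\label{pdouble}
Let $\rho,g\in\PP(\Omega)$ be Lipschitz, let $(\varphi,\psi)$ be a conjugate pair, and let $\gamma$ be a probability measure on $\Gamma$ with marginals $\rho$ and $g$. Let $q$ be continuous and $\kappa\ge0$. Assume that
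\begin{enumerate}
\item[(i)] $\Q[a,b](x,y,A)\le q(x,y)$ for all $x,y\in\mathcal D$ and all $A>0$;
\item[(ii)] for $(x,y)\in\spt\gamma$, we have $a(x,y)\cdot n(x)\le\kappa$ if $x\in\partial\Omega$, and $b(x,y)\cdot n(y)\ge-\kappa$ if $y\in\partial\Omega$.
\end{enumerate}
Then
\begin{equation}\label{double}
\int_\Omega\nabla\rho\cdot a(x,\nabla\varphi(x))\,dx\le\int_\Omega\nabla g\cdot b(\nabla\psi(y),y)\,dy+\int q\,d\gamma+\kappa\int_{\partial\Omega}(\rho+g).
\end{equation}
\end{proposition}

The inequality of \cite{DMSV} corresponds to $a=b=\nabla H(y-x)$, with $H$ convex and radial, $\Omega$ convex and $q=\kappa=0$. As in \cite{Ca}, the proof avoids the regularity theory of optimal maps. The block matrix inequality below is the one familiar from viscosity solutions \cite{CIL}. The sign of the boundary flux is exploited through a distance cut-off, as in \cite{Ig}.

\begin{proof}
In (i), take $A=I+t\,e\otimes e$, then $A^{-1}=I+t\,e\otimes e$, and let $t\to\infty$. We see that on $\mathcal D\times\mathcal D$ the symmetric part of $D_ya$ is nonnegative and that of $D_xb$ is nonpositive.

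Let $\varphi_s$ be a mollification of $\varphi$. Then $\nabla\varphi_s\in\mathcal D$ and $D^2\varphi_s\ge0$. Almost everywhere, $\nabla\varphi_s\to\nabla\varphi$ and $D^2\varphi_s\to D^2\varphi$, where $D^2\varphi$ is the Hessian given by Alexandrov's theorem (cf. \cite[\S6.3--6.4]{EG}). Let $\xi_r=\min\{1,|\delta|/r\}$ in $\Omega$. We integrate $\nabla(\rho\xi_r)\cdot a(x,\nabla\varphi_s)$ by parts and let $s\to0$, using Fatou's lemma for the nonnegative term $\tr(D_ya\,D^2\varphi_s)$. This gives
\[
\int_\Omega\xi_r\nabla\rho\cdot a\le-\int_\Omega\xi_r\rho\,\big[\dv_xa+\tr(D_ya\,D^2\varphi)\big]+\frac1r\int_{\{-r<\delta<0\}}\rho\,a\cdot\nabla\delta ,
\]
where $a$ and its derivatives are evaluated at $(x,\nabla\varphi(x))$. For $\rho$-a.e. $x$, this point belongs to the compact set $\spt\gamma$. By (ii) and continuity, the upper limit of the last term as $r\to0$ is at most $\kappa\int_{\partial\Omega}\rho$. Thus, by monotone convergence,
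\begin{equation}\label{half1}
\int_\Omega\nabla\rho\cdot a(x,\nabla\varphi)\le-\int\big[\dv_xa+\tr(D_ya\,D^2\varphi(x))\big]\,d\gamma+\kappa\int_{\partial\Omega}\rho .
\end{equation}
The same argument, applied to $-b$, $g$ and $\psi$, gives
\begin{equation}\label{half2}
-\int_\Omega\nabla g\cdot b(\nabla\psi,y)\le\int\big[\dv_yb+\tr(D_xb\,D^2\psi(y))\big]\,d\gamma+\kappa\int_{\partial\Omega}g .
\end{equation}

Both marginals of $\gamma$ are absolutely continuous. So $\gamma$-a.e. $(x,y)$ is an interior minimum point of $\varphi(x)+\psi(y)-x\cdot y$ at which this function has a second order expansion. Hence
\[
\begin{pmatrix}D^2\varphi(x)&-I\\-I&D^2\psi(y)\end{pmatrix}\ge0 .
\]
It follows that $A:=D^2\varphi(x)>0$ and $D^2\psi(y)\ge A^{-1}$. Therefore $\tr(D_xb\,D^2\psi)\le\tr(D_xb\,A^{-1})$. Adding \eqref{half1} and \eqref{half2} and using (i), we obtain \eqref{double}.
\end{proof}

\section{The regularized scheme}\label{sreg}

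The material of this section is standard. We include the proofs because $\Omega$ need not be convex. The dual formulation is that of \cite{JKT}, and maximum principles like Lemma \ref{lmax} appear in \cite{IPS,JKT}. From now on we write
\[
\Phi(x)=x+\tau\nabla V(x),\qquad B(x)=I+\tau D^2V(x),\qquad z=z(x,y)=y-\Phi(x).
\]

Problem \eqref{jko} has at most one solution, whether or not $\Omega$ is bounded. Indeed, given two solutions, convexity shows that the average of their optimal plans is an optimal plan between their average and $g$. By Brenier's theorem this plan is induced by a map defined $g$-a.e., so the two plans coincide.

\subsection{One step with a regular energy}

For $0<\eta<1$, let $\omega_\eta\ge0$ be an even mollifier supported in $[-\eta,\eta]$. Set
\[
F_\eta(p)=(1-\eta)\,(f^**\omega_\eta)(p)+\frac\eta{|\Omega|}e^p,\qquad\beta_\eta=F_\eta',\qquad f^\eta=F_\eta^* .
\]
The function $\beta_\eta$ is smooth and positive, with $\beta_\eta'>0$. We denote by $\E^\eta$ and $J^\eta_\tau$ the energy and the step associated with $f^\eta$.

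\begin{lemma}\label{lstep}
Let $g\in\PP(\Omega)$. Then $\rho=J^\eta_\tau(g)$ exists, and $\rho=\beta_\eta(u-V)$ for a Lipschitz function $u$. There is a conjugate pair $(\varphi,\psi)$, with $\varphi=|x|^2/2+\tau u$ on $\Ob$, whose contact set carries the optimal plan $\gamma$ between $\rho$ and $g$. In particular,
\begin{equation}\label{parallel}
\nabla\rho(x)=\lambda(x)\,z(x,\nabla\varphi(x))\quad\text{a.e. in }\Omega,
\end{equation}
where $\lambda=\beta_\eta'(u-V)/\tau$ is positive and bounded.
\end{lemma}

\begin{proof}
For $u\in C(\Ob)$, set
\[
u^c(y)=\min_{x\in\Ob}\Big\{u(x)+\frac{|x-y|^2}{2\tau}\Big\},\qquad\mathcal I(u)=\int_\Omega u^cg-\int_\Omega F_\eta(u-V).
\]
The function $\bar u(x)=\max_{y\in\Ob}\{u^c(y)-|x-y|^2/2\tau\}$ satisfies $\bar u\le u$ and $\bar u^c=u^c$. To maximize $\mathcal I$, we may therefore assume $u=\bar u$. Such functions are equi-Lipschitz. Since $F_\eta$ is nonnegative and superlinear at $+\infty$, maximizing sequences are bounded. Hence a maximizer $u=\bar u$ exists.

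The functions $\varphi=|x|^2/2+\tau u$ and $\psi=|y|^2/2-\tau u^c$ extend to a conjugate pair. For a.e. $y$, the minimum defining $u^c(y)$ is attained only at $\nabla\psi(y)$. So the first variation of $\mathcal I$ shows that $\nabla\psi$ pushes $g$ forward to $\rho:=\beta_\eta(u-V)$. By Young's inequality,
\[
\mathcal I(u)\le\E^\eta(\mu)+\frac1{2\tau}W_2^2(\mu,g)\qquad\text{for all }\mu\in\PP(\Omega).
\]
Equality holds for $\mu=\rho$, with the plan $\gamma=(\nabla\psi,\mathrm{id})_\#g$. Finally, $z(x,\nabla\varphi)=\tau\nabla(u-V)$, which gives \eqref{parallel}.
\end{proof}

\begin{lemma}\label{lmax}
In Lemma \ref{lstep}, suppose that $g=\beta_\eta(u_0-V)$ with $c_1\le u_0\le c_2$. Then $c_1\le u\le c_2$, and
\[
|x-y|^2\le2(c_2-c_1)\,\tau\qquad\text{for all }(x,y)\in\Gamma .
\]
\end{lemma}

\begin{proof}
On $\Gamma$ we have
\begin{equation}\label{ugrows}
u(x)+\frac{|x-y|^2}{2\tau}=u^c(y)\le u(y).
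\end{equation}
Hence $\int_{\{u>c_2\}}\rho\le\int_{\{u>c_2\}}g$. But $\rho>g$ on the relatively open set $\{u>c_2\}$, so this set is empty. In the same way, $\int_{\{u<c_1\}}g\le\int_{\{u<c_1\}}\rho$ shows that $\{u<c_1\}$ is empty. The last assertion now follows from \eqref{ugrows}.
\end{proof}

\subsection{Removing the regularization}

\begin{lemma}\label{lstab}
Assume that $\E$ is finite at some point of $\PP(\Omega)$. Let $g_\eta,g\in\PP(\Omega)$, with $g_\eta\rightharpoonup g$ in $L^1(\Omega)$ as $\eta\to0$. Then $J_\tau(g)$ exists and $J^\eta_\tau(g_\eta)\rightharpoonup J_\tau(g)$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $f^**\omega_\eta\ge f^*$. Consequently
\[
f^\eta\big((1-\eta)s+\eta/|\Omega|\big)\le(1-\eta)f(s).
\]
Let $\rho_\eta=J^\eta_\tau(g_\eta)$, and let $\mu$ have finite energy. Using $(1-\eta)\mu+\eta/|\Omega|$ as a competitor, we get
\[
\limsup_{\eta\to0}\Big[\E^\eta(\rho_\eta)+\frac{W_2^2(\rho_\eta,g_\eta)}{2\tau}\Big]\le\E(\mu)+\frac{W_2^2(\mu,g)}{2\tau}.
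\]
Since $F_\eta(p)\le f^*(p+1)+e^p/|\Omega|$, the functions $f^\eta$ have a common superlinear lower bound. So $(\rho_\eta)$ is relatively weakly compact in $L^1$. Let $\rho$ be the limit of a subsequence. As $F_\eta\to f^*$ locally uniformly, for every $v\in L^\infty(\Omega)$ we have
\[
\liminf\int f^\eta(\rho_\eta)\ge\lim\int\big(v\rho_\eta-F_\eta(v)\big)=\int\big(v\rho-f^*(v)\big).
\]
The supremum of the right-hand side over $v$ is $\int f(\rho)$. The other terms are weakly continuous. Thus $\rho$ is a minimizer in \eqref{jko}, and uniqueness gives the convergence of the whole family.
\end{proof}

\section{Main estimate in the whole space}\label{swhole}

Assume \eqref{hypV} and $\tau K\le1/2$. Then $\frac12I\le B\le\frac32I$, and $\Phi$ is a diffeomorphism of $\R^d$. For $x,y\in\R^d$, set
\[
x'=\Phi^{-1}(y),\qquad M=M(y)=B(x'),\qquad w=x'-x,\qquad\zeta=Mw .
\]
Thus $\zeta$ is the linearization at $x'$ of $z=\Phi(x')-\Phi(x)$. For $\eps>0$, let $h(\xi)=(\eps^2+|\xi|^2)^{1/2}$ and
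\begin{equation}\label{fields1}
a(x,y)=\nabla h(z),\qquad b(x,y)=M\,\nabla h(\zeta).
\end{equation}
The choice of $a$ is dictated by \eqref{parallel}. We use $\zeta$ in $b$ because it is affine in $x$, which makes $-b$ monotone in $x$.

\begin{lemma}\label{lQ1}
The fields \eqref{fields1} satisfy $|b|\le1+\tau\Lambda$ and $\Q[a,b](x,y,A)\le30\,dL\tau$ for all $x,y\in\R^d$ and all $A>0$.
\end{lemma}

\begin{proof}
The bound on $b$ follows from $0<M\le(1+\tau\Lambda)I$ and $|\nabla h|\le1$.

\emph{Step 1: comparison of $z$ and $\zeta$.} We have $z=\int_0^1B(x+tw)\,w\,dt$. So every point $\xi$ of the segment $[z,\zeta]$ is the image of $w$ under a symmetric matrix which is at least $I/2$. Hence
\begin{equation}\label{segment}
h(\xi)\ge\frac{|w|}2\quad\text{and}\quad|w|\tr D^2h(\xi)\le2d\qquad\text{for }\xi\in[z,\zeta].
\end{equation}
Moreover, $|z-\zeta|\le\tau L|w|^2/2$ and $|z-\zeta|\le2\tau K|w|\le|w|$. Multiplying these bounds gives
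\begin{equation}\label{zzeta}
|z-\zeta|^2\le\tfrac12\tau L|w|^3 .
\end{equation}

\emph{Step 2: a square root of $D^2h$.} Let $\nu=(\xi,\eps)/h(\xi)$, which is a unit vector of $\R^{d+1}$. Let $R(\xi)$ be the $d\times(d+1)$ matrix formed by the first $d$ rows of $h(\xi)^{-1/2}(I_{d+1}-\nu\otimes\nu)$. Since $I_{d+1}-\nu\otimes\nu$ is an orthogonal projection,
\[
RR^T=\frac1h\Big(I-\frac{\xi\otimes\xi}{h^2}\Big)=D^2h .
\]
For a unit vector $e$, we have $|\partial_eh|\le1$ and $|\partial_e(\nu\otimes\nu)|=\sqrt2\,|\partial_e\nu|\le\sqrt2/h$. Therefore
\[
|\partial_eR|\le\big(\tfrac12\sqrt d+\sqrt2\big)h^{-3/2}\le2\sqrt d\,h^{-3/2}.
\]
Set $R_1=R(z)$ and $R_2=R(\zeta)$. By \eqref{segment} and \eqref{zzeta},
\begin{equation}\label{R12}
|R_1-R_2|^2\le16\,dL\tau .
\end{equation}
This also holds when $w=0$, since then $z=\zeta=0$.

\emph{Step 3: the terms containing $A$.} We have $D_ya=R_1R_1^T$ and $D_xb=-MR_2R_2^TM$. Thus
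\begin{equation}\label{Aterms}
\tr(D_ya\,A)-\tr(D_xb\,A^{-1})=|A^{1/2}R_1|^2+|A^{-1/2}MR_2|^2\ge2\tr(R_1^TMR_2).
\end{equation}

\emph{Step 4: the divergences.} Since $\|B(x)-M\|\le\tau L|w|$, \eqref{segment} gives
\begin{equation}\label{diva}
-\dv_xa=\tr\big(D^2h(z)B(x)\big)\le\tr(R_1^TMR_1)+2dL\tau .
\end{equation}
Next, $D_yx'=M^{-1}$. So the derivative of $M$ with respect to $y$ in the direction $e$ satisfies
\[
\|\partial_eM\|\le\tau L|M^{-1}e|\le2\tau L|e| .
\]
We have $D_y\zeta=I+G$, where $Ge=(\partial_eM)w$, and $\|GM\|\le\tau L|w|$. Using \eqref{segment} again,
\begin{equation}\label{divb}
\begin{aligned}
\dv_yb&=\sum_{i=1}^de_i\cdot(\partial_{e_i}M)\nabla h(\zeta)+\tr\big(MD^2h(\zeta)\big)+\tr\big(D^2h(\zeta)\,GM\big)\\
&\le\tr(R_2^TMR_2)+4dL\tau .
\end{aligned}
\end{equation}
Combining \eqref{R12}--\eqref{divb} with $M\le\frac32I$, we conclude that
\[
\Q[a,b]\le\tr\big((R_1-R_2)^TM(R_1-R_2)\big)+6dL\tau\le30\,dL\tau .\qedhere
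\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{twhole}}]
\emph{Step 1: large balls.} Let $g\in\PP(\R^d)\cap C_c^\infty(\R^d)$, and consider the problem in the ball $\Omega=\{|x|<r\}$. For $r$ large, $\spt g\subset\Omega$ and the uniform density has finite energy. Moreover, for $|x|=r$ and $y\in\spt g$,
\[
z\cdot x\le\big(|y|+|\Phi(0)|\big)\,r-r^2/2<0 .
\]
Let $\rho=J^\eta_\tau(g)$. Since $a$ is a positive multiple of $z$, condition (ii) of Proposition \ref{pdouble} holds with $\kappa=0$. By Lemma \ref{lQ1} and \eqref{parallel},
\[
\int_\Omega|\nabla\rho|\,\frac{|z|}{\sqrt{\eps^2+|z|^2}}\,dx\le(1+\tau\Lambda)|Dg|+30\,dL\tau ,
\]
with $z=z(x,\nabla\varphi(x))$. As $\nabla\rho=0$ where $z=0$, the left-hand side tends to $|D\rho|(\Omega)$ when $\eps\to0$. Then we let $\eta\to0$. By Lemma \ref{lstab} and the lower semicontinuity of the total variation, \eqref{onestep} holds for the problem posed in $\Omega$.

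\emph{Step 2: passage to $\R^d$.} Let $g\in\PP(\R^d)\cap BV(\R^d)$. By cut-off, mollification and normalization, we find $g_j\in\PP(\R^d)\cap C_c^\infty(\R^d)$ with $W_2(g_j,g)\to0$ and $\limsup|Dg_j|\le|Dg|$. Choose balls $\Omega_j\uparrow\R^d$ to which Step 1 applies. Let $\rho^j$ be the corresponding minimizers, extended by zero.

Let $\mu\in\PP(\R^d)$ have finite energy. Choose $s_0>0$ with $f(s_0)<\infty$, and a bounded set $O$ of positive measure on which $\mu\le s_0/2$. Define $\mu_j$ by removing the mass of $\mu$ outside $\Omega_j$ and spreading it uniformly on $O$. Then $W_2(\mu_j,\mu)\to0$. Also $\E(\mu_j)\to\E(\mu)$, because $f$ is continuous on $[0,s_0]$. Hence
\begin{equation}\label{limsupj}
\limsup_{j\to\infty}\Big[\E(\rho^j)+\frac{W_2^2(\rho^j,g_j)}{2\tau}\Big]\le\E(\mu)+\frac{W_2^2(\mu,g)}{2\tau}.
\end{equation}
Since $\tau K\le1/2$, we have
\begin{equation}\label{coercive}
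\tfrac12|x-y|^2+\tau V(x)\ge\tfrac18|x|^2-C(1+|y|^2).
\end{equation}
By H\"older's inequality, for $r\ge0$,
\begin{equation}\label{tails}
\int_{\{|x|\ge r\}}(\rho^j)^\alpha\le C(1+r)^{d(1-\alpha)-2\alpha}\Big(\int(1+|x|^2)\rho^j\Big)^\alpha ,
\end{equation}
and the exponent of $1+r$ is negative. Together with \eqref{flow}, the last three inequalities bound the second moments of $\rho^j$.

By Step 1 and compactness in $BV_{loc}$, a subsequence of $(\rho^j)$ converges in $L^1(\R^d)$ and a.e. to some $\rho\in\PP(\R^d)$ which satisfies the bound \eqref{onestep}. By \eqref{tails}, $(\rho^j)^\alpha\to\rho^\alpha$ in $L^1$. Fatou's lemma and \eqref{flow} then give $\int f(\rho)\le\liminf\int f(\rho^j)$. The sum of the potential and transport terms is lower semicontinuous too: pass to a limit of the optimal plans, and use \eqref{coercive} and the convergence of the second moments of $g_j$. So \eqref{limsupj} shows that $\rho=J_\tau(g)$.
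\end{proof}

\section{Estimate up to the boundary}\label{sbounded}

In a general bounded domain, the fields \eqref{fields1} do not satisfy condition (ii) of Proposition \ref{pdouble}. We replace $|\nabla\rho|$ by a degenerate gauge. Near $\partial\Omega$, it measures the tangential derivatives and only one sign of the normal derivative, namely the sign which the no-flux condition excludes at the wall. The other sign is recovered by an integration by parts.

In this section $\tau\le1$. The constants $c,C>0$ depend only on $\Omega$, $V$ and $P$.

\subsection{The gauge}

Fix $r>0$ so small that the projection $\pi$ onto $\partial\Omega$ is smooth in $\{|\delta|<4r\}$, and that $r\|D^2\delta\|\le1/2$ on $\partial\Omega$. In this neighborhood, set $n=\nabla\delta$ and $\sigma=\sigma\circ\pi$, and denote by $\xi^\perp$ the component of a vector $\xi$ orthogonal to $n(x)$.

\begin{lemma}\label{lframe}
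There are smooth vector fields $X_0,\dots,X_{2d}$ on $\R^d$ with the following properties. We write $S_j=DX_j+DX_j^T$ and $\mathcal L'(x,\xi)=(X_j(x)\cdot\xi)_{1\le j\le2d}$.
\begin{enumerate}
\item[(a)] In $\{|\delta|\le r/2\}$, $X_0=\sigma n$ and $X_j\cdot n=0$ for $j\ge1$.
\item[(b)] $|\xi|\le C\big(|X_0(x)\cdot\xi|+|\mathcal L'(x,\xi)|\big)$ for all $x,\xi\in\R^d$.
\item[(c)] $|S_j(x)\xi|^2\le C|\xi|\,|\mathcal L'(x,\xi)|$ for all $x,\xi\in\R^d$ and $0\le j\le2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=x_0+tn(x_0)$, with $x_0\in\partial\Omega$ and $|t|<4r$, set
\[
Y_i(x)=\big(I+tD^2\delta(x_0)\big)e_i^\perp,\qquad i=1,\dots,d .
\]
Then $Y_i\cdot n=0$, and differentiation gives $DY_i^Tn=-D^2\delta\,Y_i$. Differentiating the identity $n(x_0+tn(x_0))=n(x_0)$ along $\partial\Omega$ in the direction $e_i^\perp$, we also get
\[
D^2\delta(x)\,Y_i(x)=D^2\delta(x_0)\,e_i^\perp=\partial_tY_i=DY_i\,n .
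\]
Thus $(DY_i+DY_i^T)n=0$. Likewise $(Dn+Dn^T)n=2D^2\delta\,n=0$. Finally, for $|t|\le r$,
\begin{equation}\label{span}
\sum_i(Y_i\cdot\xi)^2=\big|(I+tD^2\delta(x_0))\xi^\perp\big|^2\ge\tfrac14|\xi^\perp|^2 .
\end{equation}

Let $\theta$ be smooth, equal to $1$ in $\{|\delta|\le2r\}$ and supported in $\{|\delta|\le3r\}$. Let $\chi$ be the square of a smooth function, with $\chi=0$ in $\{|\delta|\le r/2\}$ and $\chi=1$ in $\{|\delta|\ge r\}$. Then $|\nabla\chi|^2\le C\chi$. We define
\[
X_0=\sigma\theta n,\qquad X_i=\theta Y_i,\qquad X_{d+i}=\chi e_i\qquad(i=1,\dots,d).
\]
Property (a) is clear. Where $|\delta|\ge r$ we have $|\mathcal L'|\ge|\xi|$, which gives (b) and (c). Where $|\delta|<r$, (b) follows from \eqref{span}. There, for $j\le d$, we have $|S_j\xi|=|S_j\xi^\perp|\le C|\xi^\perp|$, so (c) follows from \eqref{span}. For $j>d$, we have $|S_j\xi|^2\le C\chi|\xi|^2\le C|\xi||\mathcal L'|$.
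\end{proof}

For $\ell=(\ell_0,\ell')\in\R\times\R^{2d}$ and $\eps\ge0$, let
\[
H^\eps(\ell)=\Big((\eps^2+|\ell'|^2)^2+(\ell_0^+)^4\Big)^{1/4},\qquad H=H^0 .
\]
This is a convex, positively one-homogeneous function of $(\eps,\ell)$. For $\ell_0\ge0$ it is a norm of $(\eps,\ell)$ which is smooth away from the origin. For $\ell_0\le0$ it is the Euclidean norm of $(\eps,\ell')$. For $\eps>0$, the function $H^\eps$ is of class $C^2$, and these facts give
\begin{equation}\label{H1}
|\nabla H^\eps|\le C,\qquad|\ell'|\,\|D^2H^\eps(\ell)\|\le C,\qquad\partial_0H^\eps=\big(\ell_0^+/H^\eps\big)^3,
\end{equation}
as well as
\begin{equation}\label{H2}
\nabla H^\eps(\ell)\cdot\ell\ge H(\ell)-\eps,\qquad\nabla H^\eps(\ell)\cdot\tilde\ell\le H(\tilde\ell)\quad\text{for all }\tilde\ell .
\end{equation}

Set $\mathcal L(x,\xi)=(X_j(x)\cdot\xi)_{0\le j\le2d}$. For Lipschitz $\rho$, define
\[
\G(\rho)=\int_\Omega H\big(\mathcal L(x,\nabla\rho)\big)\,dx .
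\]
We have $|X_0\cdot\nabla\rho|=2(X_0\cdot\nabla\rho)^+-X_0\cdot\nabla\rho$, and an integration by parts gives $|\int_\Omega X_0\cdot\nabla\rho|\le C\|\rho\|_\infty$. So Lemma \ref{lframe}(b) implies
\begin{equation}\label{equiv}
c\,\G(\rho)\le|D\rho|(\Omega)\le C\big(\G(\rho)+\|\rho\|_\infty\big).
\end{equation}

\subsection{The test fields}

Fix $\eps>0$. Let $\ell=\mathcal L(x,z)$, that is, $\ell_j=X_j(x)\cdot(y-\Phi(x))$. We abbreviate $H_j=\partial_jH^\eps(\ell)$ and $H_{jk}=\partial_j\partial_kH^\eps(\ell)$. Set
\[
Z_j(x,y)=B(x)X_j(x)+DX_j(x)\,z
\]
and
\begin{equation}\label{fields2}
a=\sum_{j=0}^{2d}H_jX_j(x),\qquad b^0=\sum_{j=0}^{2d}H_jZ_j,\qquad b=b^0+C_0\big(\tau+|y-x|\big)(y-x).
\end{equation}

\begin{lemma}\label{lQ2}
The constant $C_0$ can be chosen, independently of $\eps$ and $\tau$, so that
\[
\Q[a,b](x,y,A)\le C\big(\tau+|y-x|\big)\qquad\text{for all }x,y\in\mathcal D\text{ and all }A>0 .
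\]
\end{lemma}

\begin{proof}
We have
\[
\nabla_y\ell_j=X_j,\qquad\nabla_x\ell_j=DX_j^Tz-BX_j=S_jz-Z_j .
\]
Write $\Q[a,b^0]=\Q_1+\Q_2$, where $\Q_1$ collects the terms containing $H_j$ and $\Q_2$ those containing $H_{jk}$.

Since $\dv_yZ_j=\dv X_j(x)$, the divergences cancel in $\Q_1$, and $\Q_1=\sum_jH_j\tr(D_xZ_j\,A^{-1})$. For any vector $e$,
\[
D_xZ_j\,e=(\partial_eB)X_j+(B\,DX_j-DX_j\,B)e+(\partial_eDX_j)z .
\]
As $B=I+\tau D^2V$, we get $\|D_xZ_j\|\le C(\tau+|z|)$. Hence $\Q_1\le C(\tau+|z|)\tr A^{-1}$.

Taking the four terms of \eqref{defQ} in order, we find
\begin{align*}
\Q_2&=\sum_{j,k}H_{jk}\Big(Z_j\cdot X_k-X_j\cdot\nabla_x\ell_k-X_j\cdot AX_k+Z_j\cdot A^{-1}\nabla_x\ell_k\Big)\\
&=-\sum_{j,k}H_{jk}\,(AX_j-Z_j)\cdot A^{-1}\big(AX_k-Z_k+S_kz\big).
\end{align*}
The bilinear form $\langle v,\tilde v\rangle=\sum_{j,k}H_{jk}\,v_j\cdot A^{-1}\tilde v_k$ is symmetric and nonnegative, so $-\langle v,v+\tilde v\rangle\le\frac14\langle\tilde v,\tilde v\rangle$. By Lemma \ref{lframe}(c) and \eqref{H1},
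\[
\Q_2\le\tfrac14\|D^2H^\eps(\ell)\|\,\Big(\sum_j|S_jz|^2\Big)\tr A^{-1}\le C|z|\tr A^{-1}.
\]

Since $|z|\le|y-x|+C\tau$, there is a constant $C_0$ such that
\[
\Q[a,b^0]\le C_0(\tau+|y-x|)\tr A^{-1}.
\]
The map $w\mapsto(\tau+|w|)w$ is of class $C^1$. Its differential is symmetric, and lies between $(\tau+|w|)I$ and $2(\tau+|w|)I$. So the last term of $b$ contributes to $\Q$ at most $C_0(\tau+|y-x|)(2d-\tr A^{-1})$. This proves the lemma.
\end{proof}

Set
\[
c_1=-P-1+\min_{\Ob}V,\qquad c_2=P+1+\max_{\Ob}V,
\]
and let $\Delta_\tau=\{(x,y)\in\Ob\times\Ob:\ |x-y|^2\le2(c_2-c_1)\tau\}$.

\begin{lemma}\label{lbdry}
Assume \eqref{hypB}. There is $\tau_1>0$ such that, for $\tau\le\tau_1$ and $(x,y)\in\Delta_\tau$,
\begin{equation}\label{bclose}
\Big|b(x,y)-\sum_jH_jX_j(y)\Big|\le C\tau .
\end{equation}
Moreover, $a\cdot n(x)\le C\tau$ if $x\in\partial\Omega$, and $b\cdot n(y)\ge-C\tau$ if $y\in\partial\Omega$.
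\end{lemma}

\begin{proof}
By Taylor's formula,
\[
Z_j=X_j(x)+DX_j(x)(y-x)+O(\tau)=X_j(y)+O(\tau+|y-x|^2).
\]
This gives \eqref{bclose}.

Suppose that $x$ or $y$ lies on $\partial\Omega$. For small $\tau$, the points $x$, $y$ and $\Phi(x)$ lie in a ball of radius $C\sqrt\tau$ contained in $\{|\delta|\le r/2\}$, on which $\sigma$ is constant. By Lemma \ref{lframe}(a) and \eqref{bclose},
\[
a\cdot n(x)=\sigma H_0\quad\text{if }x\in\partial\Omega,\qquad b\cdot n(y)=\sigma H_0+O(\tau)\quad\text{if }y\in\partial\Omega .
\]
Recall that $H_0=\partial_0H^\eps(\ell)\ge0$. So it suffices to prove $H_0\le C\tau$ in two cases:
\[
\text{(I)}\quad x\in\partial\Omega,\ \sigma=1;\qquad\qquad\text{(II)}\quad y\in\partial\Omega,\ \sigma=-1 .
\]
We claim that in both cases
\begin{equation}\label{sign}
\sigma\big(\delta(y)-\delta(\Phi(x))\big)\le0 .
\end{equation}
In case (I), $\delta(y)\le0\le\delta(\Phi(x))$ by \eqref{hypB}. In case (II), let $x_0=\pi(x)$. On $[\delta(x),0]$, the function $t\mapsto\delta(\Phi(x_0+tn(x_0)))$ has derivative $1+O(\tau)$, which is positive for small $\tau$. Hence $\delta(\Phi(x))\le\delta(\Phi(x_0))\le0=\delta(y)$, again by \eqref{hypB}. This proves \eqref{sign}.

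By the mean value theorem, $\sigma\,n(\bar x)\cdot z\le0$ for some $\bar x\in[\Phi(x),y]$. Since $|n(\bar x)-n(x)|\le C\sqrt\tau$, we get
\[
\ell_0=\sigma\,n(x)\cdot z\le C\sqrt\tau\,|z| .
\]
If $\ell_0\le0$, then $H_0=0$. If $\ell_0>0$, then $H^\eps(\ell)\ge c|z|$ by Lemma \ref{lframe}(b), and \eqref{H1} gives $H_0\le C\tau^{3/2}$.
\end{proof}

\subsection{Iteration}

\begin{proof}[\textbf{Proof of Theorem \ref{tbounded}}]
\emph{Step 1: regularized data.} Let $s_-=\min\partial f^*(-P)$ and $s_+=\max\partial f^*(P)$. Then $s_-\le\rho_0\le s_+$. The energy of $\rho_0$ is finite, since $f(\rho_0)=p_0\rho_0-f^*(p_0)$ is bounded.

There are Lipschitz densities $\tilde\rho^\eta\in\PP(\Omega)$ with
\[
s_-\le\tilde\rho^\eta\le s_+,\qquad\tilde\rho^\eta\to\rho_0\ \text{ in }L^1(\Omega),\qquad|D\tilde\rho^\eta|\le|D\rho_0|+1 .
\]
This is trivial if $\rho_0$ is constant. Otherwise $s_-|\Omega|<1<s_+|\Omega|$. We then take a smooth strict approximation of $\rho_0$ in $BV$, truncate it at $s_\pm$, and restore the mass by a convex combination with $s_-$ or $s_+$.

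Set $\rho_0^\eta=(1-\eta)\tilde\rho^\eta+\eta/|\Omega|$ and $\rho^\eta_{k+1}=J^\eta_\tau(\rho^\eta_k)$. By the definition of $\beta_\eta$,
\[
\beta_\eta(-P-1)\le\rho^\eta_0\le\beta_\eta(P+1).
\]
So $\rho^\eta_0=\beta_\eta(u_0-V)$ with $c_1\le u_0\le c_2$. By Lemmas \ref{lstep} and \ref{lmax} and induction, each $\rho^\eta_k$ is Lipschitz and each contact set lies in $\Delta_\tau$. Moreover, for small $\eta$ and all $k$,
\begin{equation}\label{Linf}
\rho^\eta_k\le\beta_\eta(P+1+\osc_\Omega V)\le N+1 .
\end{equation}
Let $d_k=W_2(\rho_k^\eta,\rho^\eta_{k-1})$. Minimality and the convexity of $\E^\eta$ give
\begin{equation}\label{sumW}
\sum_{i=1}^kd_i^2\le2\tau\big(\E^\eta(\rho^\eta_0)-\E^\eta(\rho^\eta_k)\big)\le2\tau\int_\Omega u_0\,(\rho^\eta_0-\rho^\eta_k)\le2(c_2-c_1)\tau .
\end{equation}

\emph{Step 2: one step.} Let $\tau\le\tau_1$. We apply Proposition \ref{pdouble} to $\rho=\rho^\eta_k$, $g=\rho^\eta_{k-1}$ and the fields \eqref{fields2}. By Lemmas \ref{lQ2} and \ref{lbdry}, we may take $q=C(\tau+|y-x|)$ and $\kappa=C\tau$.

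At the point $(x,\nabla\varphi(x))$, \eqref{parallel} gives $\mathcal L(x,\nabla\rho)=\lambda\ell$. So by \eqref{H2},
\[
\nabla\rho\cdot a=\lambda\,\nabla H^\eps(\ell)\cdot\ell\ge H\big(\mathcal L(x,\nabla\rho)\big)-\eps\lambda .
\]
At the point $(\nabla\psi(y),y)\in\Delta_\tau$, \eqref{bclose} and \eqref{H2} give
\[
\nabla g\cdot b\le H\big(\mathcal L(y,\nabla g)\big)+C\tau|\nabla g| .
\]
We insert these bounds in \eqref{double} and let $\eps\to0$. Using \eqref{equiv} and \eqref{Linf}, we obtain
\[
\G(\rho^\eta_k)\le(1+C\tau)\,\G(\rho^\eta_{k-1})+C\tau(N+1)+Cd_k .
\]

\emph{Step 3: conclusion.} By \eqref{sumW}, $\sum_{i\le k}d_i\le C\sqrt{k\tau}$. Iterating the last inequality and using \eqref{equiv} again, we get
\[
|D\rho^\eta_k|(\Omega)\le Ce^{Ck\tau}\big(|D\rho_0|(\Omega)+N+1\big).
\]
By Lemma \ref{lstab} and induction on $k$, $\rho^\eta_k\rightharpoonup\rho_k$ in $L^1(\Omega)$ as $\eta\to0$. Lower semicontinuity of the total variation gives \eqref{estbounded}.
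\end{proof}

\section{Interaction energies and the limit as $\tau\to0$}\label{slimit}

\begin{proof}[\textbf{Proof of Corollary \ref{cinter}}]
Let $\rho$ be a minimizer, and let $\mu$ have finite energy. Compare $\rho$ with $(1-t)\rho+t\mu$, use the convexity of all terms other than the interaction, divide by $t$ and let $t\to0$. This shows that $\rho$ solves \eqref{jko} with no interaction and with the potential $V+U*\rho$. That potential satisfies \eqref{hypV} with constants $K+K'$, $\Lambda+\Lambda'$ and $L+L'$. So Theorem \ref{twhole} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{crate}}]
Let $\mu_1,\mu_2\in\PP(\R^d)\cap BV(\R^d)$, let $v=\mu_1-\mu_2$, and let $v_s$ be the mollification of $v$ at scale $s$. Then $\|v-v_s\|_1\le s|Dv|$. Also $\|v_s\|_1\le CW_2(\mu_1,\mu_2)/s$, because the mollification of a function bounded by $1$ is $C/s$-Lipschitz. Optimizing in $s$ gives the classical interpolation inequality
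\[
\|\mu_1-\mu_2\|_1^2\le C\big(|D\mu_1|+|D\mu_2|\big)\,W_2(\mu_1,\mu_2).
\]
By Theorem \ref{tAGS} below, $W_2(\rho^\tau(t),\rho(t))\le C_T\tau$. By Theorem \ref{twhole} and lower semicontinuity, $\rho^\tau(t)$ and $\rho(t)$ are bounded in $BV$ for $t\le T$. The rate follows.

Finally, let $f=f_\infty$ and $\rho_0\le1$. Taylor's formula gives, for every $\mu$,
\[
\E(\rho_0)-\E(\mu)\le\|\nabla V\|_{L^2(\rho_0)}W_2(\rho_0,\mu)+\tfrac K2W_2^2(\rho_0,\mu).
\]
So the slope at $\rho_0$ is finite.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cm}}]
Take $p_0=\frac m{m-1}\rho_0^{m-1}$ for $2\le m<\infty$, and $p_0=0$ for $m=\infty$. Thus $P=2$ is admissible for all $m$. For finite $m$, $(f_m^*)'(p)=(\frac{m-1}mp^+)^{1/(m-1)}\le\max\{1,p\}$, while $f^*_\infty(p)=p^+$. Hence $N\le4+\osc_\Omega V$ in all cases. The bounds follow from \eqref{estbounded} and \eqref{Linf}. Strong convergence follows from the compact embedding of $BV(\Omega)$ into $L^1(\Omega)$ and the $L^\infty$ bound.
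\end{proof}

\section{Appendix}

\subsection{Reminder on the error estimate in Wasserstein distance}

Let $\Omega=\R^d$, and extend $\E$ by $+\infty$ to measures which are not absolutely continuous. The slope of $\E$ at a density $\rho$ of finite energy is
\[
|\partial\E|(\rho)=\limsup_{W_2(\mu,\rho)\to0}\frac{(\E(\rho)-\E(\mu))^+}{W_2(\rho,\mu)} .
\]
Assume that $V$ satisfies \eqref{hypV}, and that $s\mapsto s^df(s^{-d})$ is convex and nonincreasing. Then $\E$ is $(-K)$-convex along generalized geodesics \cite[\S9.3]{AGS}, and the following result applies. We use it only in Corollary \ref{crate}.

\begin{theorem}[{\cite[Chapter 4 and \S11.2]{AGS}}]\label{tAGS}
Under these assumptions, let $\rho_0$ have finite energy and finite slope. Then $\E$ has a unique gradient flow $\rho(t)$ starting from $\rho_0$. For every $T>0$ there is $C_T$ such that, for all sufficiently small $\tau$,
\[
\sup_{0\le t\le T}W_2\big(\rho^\tau(t),\rho(t)\big)\le C_T\,\tau .
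\]
\end{theorem}

\end{document}
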